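# The optimal trapping threshold for dipolar quantum gases in the unstable regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellazzini and Jeanjean proved that a sufficiently weak harmonic trap stabilizes a dipolar condensate in the unstable regime, and conjectured that a strong trap does not. We determine, up to absolute constants and throughout the unstable regime, the range of trapping frequencies in which their local minimizer exists. At distance α from the stable regime, the critical frequency has order α⁻⁵. We also prove their conjecture: in a sufficiently strong trap, every positive standing wave is orbitally unstable.

## 1. Introduction

Consider the dipolar Gross–Pitaevskii equation on $\mathbb R^3$,
$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac{a^2}2|x|^2\psi+\lambda_1|\psi|^2\psi+\lambda_2(K*|\psi|^2)\psi,\qquad K(x)=\frac{1-3x_3^2/|x|^2}{|x|^3}.$$
It is locally well posed in $\Sigma=\{u\in H^1:|x|u\in L^2\}$ and conserves mass and energy [CMS]. Write $\|\cdot\|$ for the $L^2$ norm. Standing waves of mass $c$ correspond to critical points of
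$$E_a(u)=\tfrac12\|\nabla u\|^2+\tfrac{a^2}2\|xu\|^2+\tfrac12\int\big(\lambda_1|u|^2+\lambda_2K*|u|^2\big)|u|^2$$
on $S(c)=\{u\in\Sigma:\|u\|^2=c\}$. Put $B_k=\{u\in S(c):\|\nabla u\|^2<k\}$.

By [CMS, Lemma 2.3],
$$\lambda_1+\lambda_2\hat K(\xi)=\beta\frac{|\xi_J|^2}{|\xi|^2}-\alpha,\qquad \beta=4\pi|\lambda_2|,\qquad \xi_J=(\xi_j)_{j\in J},$$
where

- $J=\{3\}$ and $\alpha=\frac{4\pi}3\lambda_2-\lambda_1$ if $\lambda_2\ge0$;
- $J=\{1,2\}$ and $\alpha=-\frac{8\pi}3\lambda_2-\lambda_1$ if $\lambda_2<0$.

The *unstable regime* is $\alpha>0$. There $E_a$ is unbounded below on $S(c)$.

### Previous results

Bellazzini and Jeanjean [BJ, Theorems 1.6 and 1.7] proved that there is an unspecified $a_0>0$ with the following property. For $0<a\le a_0$, the energy has a minimizer in some $B_k$, which is a ground state; the set of these minimizers is orbitally stable; and there is a second, mountain pass, critical point. They conjectured that "as the trapping potential increases the system ceases however to be stable" [BJ, Remark 1.6].

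Wu, Yu and Tang [WYT] obtained both critical points in rotating anisotropic traps, under an explicit small-mass condition. Dinh [D] studied the instability of standing waves with prescribed frequency. For the purely focusing local equation, An, Guo, Luo and Molle [AGLM] give explicit mass ranges for the existence and nonexistence of local minimizers; see [PV] for bounded domains. I know of no corresponding nonexistence theorem for the dipolar interaction, which can change sign.

The existence proofs in [BJ, WYT] get their energy barrier from the Gagliardo–Nirenberg inequality, which gives
$$E_a(u)\ge\tfrac12\|\nabla u\|^2-C\alpha c^{1/2}\|\nabla u\|^3 .$$
This barrier has height of order $(\alpha^2c)^{-1}$. Every critical point has energy at least $ac$, by the virial identity and the uncertainty principle. So this barrier cannot reach beyond $ac^2\lesssim\alpha^{-2}$.

### New results

Define
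$$\Theta=\frac{a\,c^2\alpha^5}{\max(\alpha,\beta)^3}.$$

**Theorem 1.** *There are absolute constants $0<\Theta_-<\Theta_+<\infty$ such that the following holds for all $a,c>0$ and all $(\lambda_1,\lambda_2)$ in the unstable regime.*

*(i) If $\Theta\le\Theta_-$, there is $k>0$ with*
$$\inf_{B_k}E_a<\inf\{E_a(u):u\in S(c),\ \|\nabla u\|^2=k\}.$$
*The infimum over $B_k$ is attained at a positive function $u^1$, and the set of minimizers is compact and orbitally stable. There is a second positive critical point $u^2$, of mountain pass type, and $0<E_a(u^1)<E_a(u^2)$.*

*(ii) If $\Theta\ge\Theta_+$, then $E_a$ has no minimizer in $B_k$, for any $k>0$.*

**Theorem 2.** *Fix $(\lambda_1,\lambda_2)$ in the unstable regime. If $ac^2$ is sufficiently large, every nonnegative critical point $u\in S(c)$ is orbitally unstable. More precisely, there are $d>0$ and data in $S(c)$, arbitrarily close to $u$ in $\Sigma$, whose solutions reach $\Sigma$-distance $d$ from the set of all critical points on $S(c)$.*

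Thus the critical frequency has exact order $\max(\alpha,\beta)^3\alpha^{-5}c^{-2}$. For $\lambda_1>0$ and $\varepsilon_{dd}=4\pi\lambda_2/(3\lambda_1)\in(1,2]$, the critical mass has exact order
$$\lambda_1^{-1}a^{-1/2}(\varepsilon_{dd}-1)^{-5/2}.$$
This scaling is consistent with the formal computation of the roton instability of an infinite pancake in [SSL].

Two things are not claimed. We do not show that $u^1$ has least energy among all critical points in the whole range of (i). Nor do we show that the threshold in Theorem 2 has the same order in $\alpha$ as that in Theorem 1.

The existence proof expands the energy around the parabolic Thomas–Fermi profile found in [EGO]. It has to cancel the logarithmically divergent kinetic energy of the boundary layer described in [DPS]. The test functions in Lemma 4 are those of the third-moment sum rule [P], summed over directions in the manner of Lawson and Simons [LS].

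## 2. Scaling and preliminaries

Let $M=\max(\alpha,\beta)$ and $\ell^5=2cM/a^2$, and set
$$\varepsilon=\alpha/M,\qquad b=\beta/M,\qquad \hbar=(a\ell^2)^{-1}=(4ac^2M^2)^{-1/5}.$$
Then $\max(\varepsilon,b)=1$ and $(\varepsilon/\hbar)^5=4\Theta$. Let $T_0$ and $T$ be the Fourier multipliers with symbols
$$m_0=|\xi_J|^2/|\xi|^2,\qquad m=bm_0-\varepsilon .$$
Thus $|m|\le1$. Both operators are bounded on $L^p$ for $1<p<\infty$.

The substitution $c^{1/2}\ell^{-3/2}u(x/\ell)$ turns $E_a$ into a positive multiple of
$$E=\hbar^2A+D+\tfrac12B\qquad\text{on }S=S(1),$$
where $\rho=|u|^2$, $A(u)=\|\nabla u\|^2$, $D(u)=\int|x|^2\rho$ and $B(u)=\langle\rho,T\rho\rangle$. After rescaling time, the equation is
$$i\partial_t\psi=(-\hbar^2\Delta+|x|^2+T|\psi|^2)\psi.$$
We work in these variables. Theorem 1 says that the threshold is at $\varepsilon\asymp\hbar$. Theorem 2 concerns $\hbar\to0$ with $\varepsilon,b$ fixed.

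The letter $C$ denotes absolute constants. We fix a coordinate unit vector $\mathbf e$ with $\mathbf e_J=0$, and write
$$N=\|\rho\|^2,\qquad d\sigma=(2\pi)^{-3}|\hat\rho(\xi)|^2d\xi.$$
The measure $\sigma$ is even and has total mass $N$, and $B=\int m\,d\sigma$. At least half of the mass of $\rho$ lies in $\{|x|^2\le2D\}$, so Cauchy–Schwarz gives
$$N\ge C^{-1}D^{-3/2}.\tag{1}$$

A critical point solves $Lu=0$, where
$$L=-\hbar^2\Delta+|x|^2+T\rho-\nu,\qquad \nu=\hbar^2A+D+B.$$
Since $(T\rho)u\in L^2$, bootstrapping in the domains of the powers of the harmonic oscillator shows that $u$ is a Schwartz function. Differentiating $E$ along dilations gives
$$D=\hbar^2A+\tfrac34B,\qquad E=\tfrac13(\hbar^2A+5D).\tag{2}$$
If $u\ge0$, then $u>0$, $L\ge0$ and $\ker L=\mathbb Cu$, by the Perron–Frobenius theorem.

The second variation at a positive critical point, in real directions, is
$$Q(\varphi)=\langle\varphi,L\varphi\rangle+2\langle u\varphi,T(u\varphi)\rangle.$$
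Call $u$ *semistable* if $Q(\varphi)\ge0$ for all real $\varphi\in\Sigma$ with $\int u\varphi=0$. The inequality then holds for complex $\varphi$ too, because $Q(\varphi)=Q(\operatorname{Re}\varphi)+Q(\operatorname{Im}\varphi)$. Positive local minimizers are semistable.

## 3. Two inequalities for positive solutions

For $q>0$ put $\omega_q(\xi)=1-e^{-|\xi|^2/(2q^2)}$. Let $G_q\in S$ be the square root of the centered Gaussian density with covariance $q^{-2}I$. Then $A(G_q)=3q^2/4$ and $D(G_q)=3q^{-2}$.

**Lemma 3.** *Every positive critical point satisfies, for all $q>0$,*
$$\hbar^2A+\int m\,\omega_q\,d\sigma\le\hbar^2q^2+3q^{-2}.\tag{3}$$
*In particular,*
$$\hbar^2A+b\int m_0\,\omega_q\,d\sigma\le\varepsilon N+\hbar^2q^2+3q^{-2}.\tag{4}$$

*Proof.* Integrate $\langle G_q(\cdot-y),LG_q(\cdot-y)\rangle\ge0$ against $\rho(y)\,dy$. This gives
$$\nu\le\hbar^2A(G_q)+D(G_q)+D+\int m(1-\omega_q)\,d\sigma.$$
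Now insert $\nu=\hbar^2A+D+\int m\,d\sigma$. ∎

**Lemma 4.** *Every semistable positive critical point satisfies*
$$\varepsilon N\le6\hbar^2A+4\hbar.\tag{5}$$

*Proof.* For $\zeta\in\mathbb R^3$ let
$$w_j=\partial_ju+\tfrac i2\zeta_ju,\qquad \varphi_j=e^{i\zeta\cdot x}w_j.$$
Then $u\varphi_j=\frac12\partial_j(e^{i\zeta\cdot x}\rho)$ has integral zero, so $Q(\varphi_j)\ge0$.

The key fact is that $P(\xi)=m(\xi)|\xi|^2$ is a quadratic form. Since $\sigma$ is even,
$$2\sum_j\langle u\varphi_j,T(u\varphi_j)\rangle=\tfrac12\int P(\xi+\zeta)\,d\sigma=\tfrac12\int P\,d\sigma+\tfrac12P(\zeta)N.$$
Next, using $Lu=0$,
$$\langle\varphi_j,L\varphi_j\rangle=\langle\partial_ju,L\partial_ju\rangle+\hbar^2|\zeta|^2\|w_j\|^2+2\hbar^2\operatorname{Im}\int\bar w_j\,\zeta\cdot\nabla w_j.$$
Direct computation gives
$$\sum_j\|w_j\|^2=A+\tfrac14|\zeta|^2,\qquad \sum_j\operatorname{Im}\int\bar w_j\,\zeta\cdot\nabla w_j=\|\zeta\cdot\nabla u\|^2\le|\zeta|^2A.$$
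Differentiating $Lu=0$ gives
$$\sum_j\langle\partial_ju,L\partial_ju\rangle=\tfrac12\int\rho\,\Delta(|x|^2+T\rho)=3-\tfrac12\int P\,d\sigma.$$
The integrals of $P$ cancel, and we obtain
$$0\le\sum_jQ(\varphi_j)\le3+3|\zeta|^2\hbar^2A+\tfrac14\hbar^2|\zeta|^4+\tfrac12P(\zeta)N.$$
Take $\zeta=(2/\hbar)^{1/2}\mathbf e$, for which $P(\zeta)=-\varepsilon|\zeta|^2$. ∎

## 4. Proof of Theorem 1(ii)

Suppose $u$ minimizes $E$ in some $B_k$. Replacing $u$ by $|u|$, we may assume that it is a positive semistable critical point. Moreover,
$$E(u)\le E(v)\quad\text{whenever }v\in S\text{ and }A(v)\le A(u).\tag{6}$$
We must show $\varepsilon\le C\hbar$, so we may assume $\hbar\le\varepsilon\le1$. Put $\kappa=\hbar^2A(u)$. Let $C_1\ge1$ be an absolute constant, chosen below.

**Case 1: $\kappa\le C_1\hbar$.** By (5), $\varepsilon N\le C\hbar$, and so $N\le C$. Then (2) gives $D\le C$, and (1) gives $N\ge1/C$. Hence $\varepsilon\le C\hbar$.

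**Case 2: $\kappa>C_1\hbar$.** Now $A(u)>1$, so $E(u)\le E(G_1)\le C$. By (2), $\kappa+D\le C$.

We build a competitor by smoothing $\rho$ and compressing it into thin sheets. Set
$$q=\kappa^{-1/2},\qquad n=\kappa/(C_1\hbar)>1.$$
Fix a real even Schwartz function $g_1\in S$ with Fourier support in $\{|\xi|\le1/8\}$. Let $g=q^{3/2}g_1(q\,\cdot)$ and $\bar\rho=g^2*\rho$. Choose a smooth $2\pi$-periodic $f\ge0$, with one bump of width $1/n$ per period, whose averages satisfy
$$\langle f^2\rangle=1,\qquad\langle f^4\rangle\ge n/C,\qquad\langle f'^2\rangle\le Cn^2.$$
Define $v=\sqrt{\bar\rho}\,f(q\,\mathbf e\cdot x)$.

The functions $\bar\rho$, $|x|^2\bar\rho$ and $|\nabla g|^2*\rho$ have Fourier support in $\{|\xi|\le q/4\}$. So, when integrated against them, a $2\pi$-periodic function of $q\,\mathbf e\cdot x$ can be replaced by its average. Also $|\nabla\sqrt{\bar\rho}|^2\le|\nabla g|^2*\rho$ by Cauchy–Schwarz. Therefore $v\in S$ and
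$$D(v)=\int|x|^2\bar\rho\le D+C\kappa,\qquad \hbar^2A(v)\le C\hbar^2q^2n^2=C\kappa/C_1^2.$$
The last $C$ does not depend on $C_1$. We fix $C_1$ so that $A(v)\le A(u)$. By (1), $\|\bar\rho\|^2\ge1/C$.

Let $f_l$ be the Fourier coefficients of $f^2$, so that $|f_l|\le f_0=1$. Let $\bar\sigma\le\sigma$ be the measure associated with $\bar\rho$. The Fourier supports of the functions $e^{ilq\mathbf e\cdot x}\bar\rho$ are disjoint, so
$$B(v)=b\sum_{l\in\mathbb Z}|f_l|^2\int m_0(\xi+lq\mathbf e)\,d\bar\sigma-\varepsilon\langle f^4\rangle\|\bar\rho\|^2.$$
For $l\ne0$ and $|\xi|\le q/4$,
$$m_0(\xi+lq\mathbf e)\le\frac{2|\xi_J|^2}{l^2q^2}\le\frac C{l^2}\,m_0(\xi)\,\omega_q(\xi).$$
By (5), $\varepsilon N\le10\kappa$. Then (4) gives $b\int m_0\omega_q\,d\sigma\le C\kappa$. The term $l=0$ is at most $b\int m_0\,d\sigma=B(u)+\varepsilon N$. Thus
$$B(v)\le B(u)+C\kappa-\varepsilon n/C.$$
By (6), $0\le E(v)-E(u)\le C\kappa-\varepsilon n/C$. Since $n=\kappa/(C_1\hbar)$, this gives $\varepsilon\le C\hbar$. ∎

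## 5. Proof of Theorem 2

### Step 1: for small $\hbar$, no positive critical point is semistable

Fix $\varepsilon,b$, and suppose that semistable positive critical points exist along a sequence $\hbar\to0$. By (4) with $q=1$ and by (2), $D\le2N+4$. Hence $N\ge1/C$ by (1).

Fix $\eta\in(0,1/4)$. Consider the scales $q=\eta^{-2l}(N/\hbar)^{1/2}$ for $1\le l\le\lceil1/\eta\rceil$. The shells $\{\eta q\le|\xi|<q/\eta\}$ are disjoint, so one of them has $\sigma$-measure at most $\eta N$. Fix that $q$. As $\hbar\to0$,
$$\hbar+\hbar^2q^2+q^{-2}=o(N),\qquad N/q^3=o(1).$$

By averaging, there is $\zeta$ with $|\zeta-q\mathbf e|\le\eta q$ and $|\hat\rho(\zeta)|^2\le CN(\eta q)^{-3}=o(1)$. The function $\varphi=(e^{i\zeta\cdot x}-\hat\rho(-\zeta))u$ satisfies $\int u\varphi=0$ and $\langle\varphi,L\varphi\rangle=\hbar^2|\zeta|^2$. Hence
$$0\le\tfrac12Q(\varphi)=\int m(\xi+\zeta)\,d\sigma+o(N).$$

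Outside the chosen shell we have $m(\xi+\zeta)\le m(\xi)\omega_q(\xi)+C\eta$. Indeed:

- if $|\xi|<\eta q$, then $m_0(\xi+\zeta)$ and $\omega_q(\xi)$ are $O(\eta^2)$;
- if $|\xi|\ge q/\eta$, then $m(\xi+\zeta)-m(\xi)$ and $1-\omega_q(\xi)$ are $O(\eta)$.

The shell itself contributes an error of at most $2\eta N$. By (3) and (5),
$$0\le-\hbar^2A+C\eta N+o(N)\le\big(-\varepsilon/6+C\eta+o(1)\big)N.$$
This is a contradiction when $\eta$ is small compared with $\varepsilon$.

### Step 2: a positive critical point that is not semistable is unstable

This step follows classical lines (compare [VK, G]). Write $\psi=e^{-i\nu t}(u+w)$ and $L_+=L+2uT(u\,\cdot)$. The equation becomes
$$\partial_tw=\mathcal Lw-i\big[2wT(u\operatorname{Re}w)+(u+w)T|w|^2\big],\qquad\mathcal L(f+ig)=Lg-iL_+f.$$

The operator $L$ is positive and invertible on $u^\perp$. Consider
$$\inf\big\{Q(f):f\in\Sigma\text{ real},\ f\perp u,\ \langle f,L^{-1}f\rangle=1\big\}.$$
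On this set $\|f\|^2\le\langle f,Lf\rangle^{1/2}$, and $L_+-L$ is bounded on $L^2$. So minimizing sequences are bounded in $\Sigma$. The infimum is attained because $\Sigma\subset L^2$ is compact. By assumption it equals $-\lambda^2$ for some $\lambda>0$.

A minimizer satisfies $L_+f+\lambda^2L^{-1}f\in\mathbb Ru$, and is a Schwartz function by bootstrapping. Therefore $f-i\lambda^{-1}L_+f$ is an eigenvector of $\mathcal L$ with eigenvalue $\lambda$.

We work in the real Hilbert space $X=\{w\in H^2:|x|^2w\in L^2\}$, with the graph norm of the oscillator. There $\mathcal L$ is a bounded perturbation of a skew-adjoint operator with compact resolvent. So it has a largest real eigenvalue, again denoted $\lambda>0$, and the operators $(l\lambda-\mathcal L)^{-1}$, $l\ge2$, are uniformly bounded. Let $F_1$ be an eigenvector for $\lambda$. The form of $\mathcal L$ shows that $\operatorname{Re}F_1\ne0$.

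The nonlinearity is a sum of bounded bilinear and trilinear maps on $X$. Inserting
$$w=\sum_{l\ge1}e^{l\lambda t}F_l$$
determines $F_2,F_3,\dots$ recursively. For some $C_u$, the norms $\|F_l\|_X$ are bounded by the Taylor coefficients of the analytic solution of
$$y(s)=\|F_1\|_X\,s+C_u\big(y(s)^2+y(s)^3\big),\qquad y(0)=0.$$
So the series converges on some half-line $t\le t_0$, and gives an exact solution $w=e^{\lambda t}F_1+O(e^{2\lambda t})$. By conservation of mass, $\psi(t)\in S$.

The density $|\psi(t)|^2=\rho+2e^{\lambda t}u\operatorname{Re}F_1+O(e^{2\lambda t})$ is not constant in time. By uniqueness, $\psi(t_0)$ is not a critical point. The set of critical points is closed and invariant under phase rotations, and $\psi(t_0)$ is at some distance $d>0$ from it. The data $u+w(t)$ tend to $u$ as $t\to-\infty$, and their solutions reach that distance at time $t_0-t$. ∎

## 6. Estimates near the Thomas–Fermi profile

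This section involves only $T_0$, so its constants are absolute. Fix $j\in J$ and write $z=x_j$ and $\xi_z=\xi_j$.

**Lemma 5.** *There is a polynomial $p=p(0)-\sum_i\gamma_ix_i^2$, with $p(0)>0$ and $\gamma_i>0$, such that $\rho_0=p_+$ has integral $1$ and $T_0\rho_0$ is bounded. Moreover, for some constant $\nu_0$,*
$$W:=|x|^2+T_0\rho_0-\nu_0\ge0,\qquad W=0\ \text{ on }\{p>0\}.$$

*Proof.* We use Ferrers' formula for the Newtonian potential of an ellipsoid [C, Chapter 3]. If $g_s=1-\sum_ix_i^2/(a_i^2+s)$, then
$$(-\Delta)^{-1}(g_0)_+=\int_0^\infty(g_s)_+^2\,d\mu(s),\qquad d\mu=\frac{a_1a_2a_3\,ds}{8\prod_i(a_i^2+s)^{1/2}}.$$
Take $a_i=r\ge1$ for $i\in J$ and $a_i=1$ otherwise. Applying $-\sum_{i\in J}\partial_i^2$ gives the bounded function
$$T_0(g_0)_+=\int_0^\infty\mathbf 1_{\{g_s>0\}}P_s\,d\mu,\qquad P_s=\frac{4|J|g_s}{r^2+s}-\frac{8|x_J|^2}{(r^2+s)^2}.$$
Where $g_s\le0$ we have $P_s\le0$. Hence
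$$T_0(g_0)_+\ge\int_0^\infty P_s\,d\mu=\text{const}-\mu_1|x_J|^2-\mu_2|x_{J^c}|^2,$$
with equality on $\{g_0>0\}$, where
$$\mu_1=\int_0^\infty\frac{4|J|+8}{(r^2+s)^2}\,d\mu,\qquad\mu_2=\int_0^\infty\frac{4|J|}{(r^2+s)(1+s)}\,d\mu.$$
At $r=1$ we have $\mu_1>\mu_2$. As $r\to\infty$, $r^2\mu_1\to0$ because $d\mu\le(1+s)^{-1/2}ds$, while $r^2\mu_2\ge1/C$. So $\mu_1=\mu_2$ for some $r$.

For this $r$, the function $(g_0)_+/\mu_1$ has all the required properties except the normalization. The scaling $\rho_0\mapsto\ell^2\rho_0(\cdot/\ell)$ preserves these properties and adjusts the mass. ∎

For $u\in S$ define
$$\delta=\rho-\rho_0,\qquad\mathcal E(u)=\int W\rho+\tfrac12\langle\delta,T_0\delta\rangle,\qquad A_*(u)=\int\min(\rho,1)\,\big|\nabla|u|\big|^2.$$
Fix $R$ such that $p<0$ and $W\ge1$ on $\{|x|\ge R\}$. Then $\int_{|x|\ge R}\rho\le\mathcal E$.

For Lipschitz functions $\phi,f$, with $\phi$ compactly supported and $f$ supported in $\{|x|\le R\}$,
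$$\Big|\int\delta\,\partial_z\phi\Big|\le\sqrt{2\mathcal E}\,\|\nabla\phi\|,\qquad\Big|\int f\delta\Big|\le C\|\nabla f\|\sqrt{\mathcal E}+C\|f\|_\infty\mathcal E.\tag{7}$$
The first bound follows from Plancherel's theorem, since $\xi_z^2/|\xi|^2\le m_0$. For the second, apply the first to $\phi=\chi_0(z)\int_{-\infty}^zf\,dz'$, where $\chi_0$ is a cutoff equal to $1$ on $[-R,R]$. The difference $\partial_z\phi-f$ is bounded by $C\|f\|_\infty$ and supported in $\{|z|\ge R\}$, where $\delta=\rho$.

**Lemma 6.** *For $u\in S$ and $0<\eta\le1$,*
$$\|\delta\|^2\le C\big(\eta^{-1}\mathcal E+\eta(1+A_*)^3\big).$$

*Proof.* We may assume $u\ge0$. Put
$$Y=1+A_*,\qquad U=\max(1,p(0)^{1/2}),\qquad w=(u-U)_+,\qquad\delta_1=\delta-w^2.$$
On $\{u>U\}$ we have $\delta_1=2Uw+U^2-\rho_0\ge2Uw$. Hence $w$, $w^2$ and $|\delta_1|$ are all bounded by $|\delta|$. Also $0\le\rho-w^2\le2Uu$ and $\nabla(\rho-w^2)=2\min(u,U)\nabla u$. Therefore
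$$\|\nabla w\|^2+\|\nabla\delta_1\|^2\le CY,\qquad\int_{|x|\ge R}\delta_1^2\le C\mathcal E.$$

Let $\Pi$ be the Fourier projection onto the cone $\{\xi_z^2\le\eta|\xi|^2\}$. Then $\|(1-\Pi)\delta\|^2\le2\mathcal E/\eta$. Let $\vartheta\in(0,1)$.

*The term $\Pi\delta_1$.* The cone lies in $\{|\xi_z|\le\vartheta\}\cup\{|\xi|^2\ge\vartheta^2/\eta\}$. For a function supported in $\{|z|\le R\}$, the first set carries at most a fraction $2R\vartheta/\pi$ of the squared norm, by Cauchy–Schwarz in $z$. We apply this to $\delta_1\mathbf 1_{\{|x|<R\}}$, and use the gradient bound on the second set. This gives
$$\|\Pi\delta_1\|^2\le C\vartheta\|\delta\|^2+C\mathcal E+C\eta\vartheta^{-2}Y.$$

*The term $\Pi w^2$.* Let $F=|\xi|\,|\widehat{w^2}|$. By the Hausdorff–Young and Hölder inequalities,
$$\|F\|_\infty^2\le C\|w\nabla w\|_1^2\le C\|\delta\|^2Y,\qquad\|F\|_4^2\le C\|w\nabla w\|_{4/3}^2\le C\|\delta\|Y.$$
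The cone has solid angle $4\pi\sqrt\eta$. Splitting it at $|\xi|=\Lambda$ gives
$$\|\Pi w^2\|^2\le C\sqrt\eta\,\Lambda\|\delta\|^2Y+C(\sqrt\eta/\Lambda)^{1/2}\|\delta\|Y.$$
With $\Lambda=\vartheta/(\sqrt\eta\,Y)$, the right side is $C\vartheta\|\delta\|^2+C(\eta Y^3/\vartheta)^{1/2}\|\delta\|$.

Add the three bounds, fix $\vartheta$ small, and absorb the terms containing $\|\delta\|$ by Young's inequality. ∎

For fixed $z$, the area of $\{s<p<s'\}$ is at most $C(s'-s)$. So for $F\ge0$,
$$\int_{\{p>0\}}F(p,z)\,dx\le C\int_{-R}^R\int_0^{p(0)}F(s,z)\,ds\,dz.\tag{8}$$
Define the truncated kinetic energy of $\sqrt{\rho_0}$ by
$$I(h)=\frac14\int_{\{p>h\}}\frac{|\nabla p|^2}p.$$
By (8), for $0<h\le h'\le1$,
$$I(h)\le C\log(2/h),\qquad0\le I(h)-I(h')\le C\log(h'/h).\tag{9}$$

The next lemma says that a state close to $\rho_0$ must spend kinetic energy $I(h)$ in the boundary layer. Only the excess over $I(h)$ is available for collapse.

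**Lemma 7.** *Let $h>0$ be smaller than a suitable absolute constant.*

*(a) There is $v\in S$ with $A(v)\le I(h)+C$ and $\mathcal E(v)+\||v|^2-\rho_0\|^2\le Ch^3$.*

*(b) If $u\in S$, $\mathcal E(u)\le h^3$ and $A(u)\le h^{-1/12}$, then $A(u)\ge I(h)+C^{-1}A_*(u)-C$.*

*Proof.* (a) Let $\tilde v=\min(\sqrt{\rho_0},\rho_0/\sqrt h)$. By (8), $A(\tilde v)\le I(h)+C$, $\|\tilde v\|^2=1-O(h^2)$ and $\|\tilde v^2-\rho_0\|^2\le Ch^3$. Also $W\tilde v=0$. Take $v=\tilde v/\|\tilde v\|$.

(b) We may assume $u\ge0$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\tau=\frac{pz^2}h,\qquad Z=\chi(\tau)\frac{\nabla p}{2p},\qquad V=-\operatorname{div}Z-|Z|^2.$$
The field $Z$ is smooth and supported in $\{p\ge h/R^2\}$. Integration by parts gives
$$A(u)=\|\nabla u-Zu\|^2+\int V\rho_0+\int V\delta.\tag{10}$$
We estimate the three terms.

*The term $\int V\rho_0$.* By (8),
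$$\int V\rho_0=\int\Big(\frac{\chi(\tau)}2-\frac{\chi(\tau)^2}4\Big)\frac{|\nabla p|^2}p\ge\frac14\int_{\{\tau\ge2\}}\frac{|\nabla p|^2}p\ge I(h)-C\int_h^\infty\sqrt{\frac hs}\,\frac{ds}s\ge I(h)-C.$$

*The term $\int V\delta$.* Call a function *admissible* if it is a finite sum of terms $h^{-1}P(x)\Gamma(\tau)$, where $P$ is a polynomial, $\Gamma$ is smooth and vanishes for $\tau\le1$, $|\Gamma'(\tau)|\le C\tau^{-2}$, and neither $P$ nor $\Gamma$ depends on $h$.

On $\{p>0\}$ we have $|\nabla\tau|\le C|z|/h$. So (8), with $ds=h\,d\tau/z^2$, gives
$$\int_{\{\tau\ge1\}}|\nabla\tau|^2\tau^{-4}\le C/h.$$
Thus every admissible $f$ satisfies $\|f\|_\infty\le C/h$ and $\|\nabla f\|\le Ch^{-3/2}$.

Write $\Omega(\tau)=\chi(\tau)/\tau$, so that $Z=z^2\Omega(\tau)\nabla p/(2h)$. Set $\Gamma(\tau)=\int_0^\tau(\Omega'/2+\Omega^2/4)$. Then
$$V=-h^{-2}z^4|\nabla p|^2\,\Gamma'-h^{-1}\Big[\big(\tfrac12z^2\Delta p+z\partial_zp\big)\Omega+z\partial_zp\;\tau\Omega'\Big].$$
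Let $\phi=(2\gamma_jh)^{-1}z|\nabla p|^2\,\Gamma(\tau)$. Since $z\partial_z\tau=2\tau-2\gamma_jz^4/h$,
$$\partial_z\phi=-h^{-2}z^4|\nabla p|^2\,\Gamma'+(2\gamma_jh)^{-1}\Big[\partial_z\big(z|\nabla p|^2\big)\Gamma+2|\nabla p|^2\,\tau\Gamma'\Big].$$
For $\tau\ge2$ we have $\Omega=1/\tau$ and $\Gamma'=-1/(4\tau^2)$. So both $\phi$ and $V-\partial_z\phi$ are admissible. By (7) and $\mathcal E\le h^3$, we get $|\int V\delta|\le C$.

*The term $\|\nabla u-Zu\|^2$.* We have
$$A_*\le2\|\nabla u-Zu\|^2+2\int|Z|^2\min(\rho^2,\rho).$$
In view of (10), it remains to bound the last integral by $C$.

Let $G\ge0$ be a standard mollifier supported in $\{|y|\le\ell\}$, with $\ell=h^{9/8}$. Put
$$r(x)^2=\int G(y)\,|u(x)-u(x-y)|^2dy.$$
Then $\|r\|^2\le\ell^2A$, and $\rho\le2G*\rho_0+2|G*\delta|+2r^2$. Considering the largest of these three terms gives
$$\min(\rho^2,\rho)\le C\big[(G*\rho_0)^2+(G*\delta)^2+r^2\big].$$
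On the support of $Z$ we have $|Z|\le C/p\le C/h$ and $G*\rho_0\le p+C\ell\le Cp$. Hence
$$\int|Z|^2(G*\rho_0)^2\le C,\qquad\int|Z|^2r^2\le Ch^{1/4}A\le C.$$

For the remaining term, fix a line parallel to the $z$-axis. On the support of $Z$ we have $|\partial_zp|=2\gamma_j|z|\ge2\gamma_j\sqrt{h/p}$. Using $p$ as the variable on each half-line,
$$\int|Z|^2dz\le C\int_{h/R^2}^\infty s^{-2}\sqrt{s/h}\,ds\le C/h.$$
Combining this with $\sup_zf^2\le2\int|f\,\partial_zf|\,dz$ gives
$$\int|Z|^2(G*\delta)^2\le Ch^{-1}\|\delta\|\,\|\partial_zG*\delta\|.$$
Lemma 6 with $\eta=h^{3/2}$ gives $\|\delta\|\le Ch^{5/8}$. Since $|\xi||\hat G|\le C/\ell$, we also have $\|\partial_zG*\delta\|\le C\sqrt{\mathcal E}/\ell\le Ch^{3/8}$. So this term is bounded by $C$ too. ∎

## 7. Proof of Theorem 1(i)

Assume $\varepsilon\le\theta\hbar$, where $\theta\le1$ is a small absolute constant. We first find $k$ and $v\in S$ such that
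$$A(v)<k,\qquad E(v)<\inf\{E(u):u\in S,\ A(u)=k\}.\tag{11}$$

### The barrier for $\hbar\le\hbar_0$

Here $\hbar_0<1$ is a small absolute constant. Then $\varepsilon<1$, so $b=1$. By Lemma 5 and $\int\delta=0$,
$$E(u)=E_*+\hbar^2A+\mathcal E-\varepsilon\int\rho_0\delta-\frac\varepsilon2\|\delta\|^2,\tag{12}$$
where $E_*$ does not depend on $u$.

Put $h_1=\hbar^{2/3}$, and take $v$ from Lemma 7(a) with $h=h_1$. Since $\varepsilon\le\hbar$, there is an absolute constant $C_0$ with
$$A(v)\le I(h_1)+C_0,\qquad E(v)\le E_*+\hbar^2\big(I(h_1)+C_0\big).$$
Set $k=I(h_1)+C_0+2$.

Suppose that some $u\in S$ has $A(u)=k$ and $E(u)\le E(v)+\hbar^2$. Put $y=\mathcal E(u)/\hbar^2$. Using (12), then (7) with $f=\rho_0$ and Lemma 6 with $\eta=\hbar$, we get
$$1+y\le\frac\varepsilon{\hbar^2}\Big(\Big|\int\rho_0\delta\Big|+\|\delta\|^2\Big)\le C\theta\big(y+(1+A_*)^3\big).$$
For small $\theta$ this gives
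$$1+y\le C\theta(1+A_*)^3.\tag{13}$$

Let $h=h_1(1+y)^{1/3}$, so that $\mathcal E(u)\le h^3$. Since $A_*\le k\le C\log(2/\hbar)$, (13) gives $h\le C\hbar^{2/3}\log(2/\hbar)$. So the hypotheses of Lemma 7(b) hold if $\hbar_0$ is small, and this choice does not depend on $\theta$. That lemma and (9) give
$$A_*\le C\big(1+I(h_1)-I(h)\big)\le C\big(1+\log(1+y)\big).$$
Now (13) reads $1+y\le C\theta(1+\log(1+y))^3$. For small $\theta$ this fails for every $y\ge0$. Hence (11) holds.

### The barrier for $\hbar>\hbar_0$

Take $v=G_q$ with $q=\hbar^{-1/2}$. Then $A(v)<1/\hbar$ and $E(v)\le C_2\hbar$, where $C_2\ge1$ depends only on $\hbar_0$. Put $k=3C_2/\hbar\le3C_2/\hbar_0$. If $A(u)=k$ and $\theta$ is small, the Gagliardo–Nirenberg inequality gives
$$E(u)\ge\hbar^2k-C\varepsilon k^{3/2}\ge2C_2\hbar.$$
So (11) holds in this case too.

The remaining steps follow [BJ], using the methods of [CL] and [J].

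### The minimizer and its stability

On $\{u\in S:A(u)\le k\}$ the functional $B$ is bounded, so minimizing sequences for $E$ are bounded in $\Sigma$. The embedding $\Sigma\subset L^2\cap L^4$ is compact. Hence any weak limit is a minimizer, and convergence of the energies makes the convergence strong.

So the set $\mathcal M$ of minimizers is nonempty and compact. By (11) it lies in $B_k$. If $u\in\mathcal M$, then $u^1=|u|\in\mathcal M$ is a positive critical point.

Let $\psi_n$ be solutions whose data approach $\mathcal M$. By the conservation laws and (11), for large $n$ the functions $\psi_n(t)/\|\psi_n(t)\|$ never reach $\{A=k\}$. So $\psi_n$ is bounded in $\Sigma$, and hence global. For any times $t_n$, the functions $\psi_n(t_n)/\|\psi_n(t_n)\|$ form a minimizing sequence, so their distance to $\mathcal M$ tends to $0$. This is orbital stability.

### The second critical point

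A Gaussian sufficiently compressed in the direction $\mathbf e$ has $B<0$, because $m(\mathbf e)=-\varepsilon$. Dilating it gives $w\ge0$ in $S$ with $A(w)>k$ and $E(w)<E(u^1)$. Let $E^*$ be the minimax level of $E$ over real paths in $S$ from $u^1$ to $w$. By (11), $E^*>E(u^1)$.

The functional
$$F(u,s)=E\big(e^{3s/2}u(e^s\cdot)\big)=e^{2s}\hbar^2A+e^{-2s}D+\tfrac12e^{3s}B$$
has the same minimax level over paths from $(u^1,0)$ to $(w,0)$. Almost optimal paths can be taken with $s=0$ and $u\ge0$. Ekeland's principle, in the form [J, Lemma 2.3], gives a Palais–Smale sequence $(u_n,s_n)$ at level $E^*$ whose distance to these paths tends to zero. In particular $s_n\to0$.

Since
$$F-\tfrac13\partial_sF=\tfrac13\big(e^{2s}\hbar^2A+5e^{-2s}D\big),$$
the sequence $u_n$ is bounded in $\Sigma$. Along a subsequence, the Lagrange multipliers converge and $u_n$ converges in $L^2\cap L^4$. Hence $(-\hbar^2\Delta+|x|^2)u_n$ converges in $\Sigma^*$, and $u_n\to u^2$ in $\Sigma$.

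The limit is a nonnegative, hence positive, critical point with $E(u^2)=E^*>E(u^1)$. Finally, $E(u^1)>0$ by (2). ∎
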